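\documentclass[a4paper, reqno]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}

\def\aA{{\mathcal A}}
\def\aM{{\mathcal M}}
\def\aN{{\mathcal N}}
\def\St{{\mathcal S}}
\def\cK{{\mathcal K}}
\def\cE{{\mathcal E}}
\def\cD{{\mathcal D}}
\def\cH{{\mathcal H}}
\def\Ex{{\mathbb E}}
\def\Rl{{\mathbb R}}
\DeclareMathOperator{\Lip}{Lip}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}

\title[Lipschitz extension into state spaces]{Ball's extension theorem holds for state spaces\\ although they are not Lipschitz retracts}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\noindent{\bf Abstract}.
In 1992 K.~Ball asked whether Lipschitz maps from subsets of Hilbert space into $L_1$ extend to the whole space. The recent positive answer applies at once to maps whose values are probability densities, because the positive part is a Lipschitz map on $L_1$. We solve the corresponding problem for the states of an operator algebra, where this step is not available. Our main theorem says that a Lipschitz map from a subset of Hilbert space into the normal states of any von Neumann algebra has a Lipschitz extension whose values are again normal states. The Lipschitz constant grows by at most an absolute factor. The same holds for any domain of Markov type $2$, with a factor proportional to its Markov type constant. We also show that this cannot be obtained by extending into the predual and then retracting. The best Lipschitz constant of a retraction onto the $n\times n$ density matrices, in the trace norm, is $\frac1\pi\log\log n+O(1)$.

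\section{Introduction}

Kirszbraun \cite{Kir} proved that a Lipschitz map from a subset of one Hilbert space into another extends to the whole space with the same constant. Ball \cite{Ball} introduced Markov type and cotype in order to obtain such extensions, up to a constant factor, for the targets $L_p$ with $1<p<2$, and he asked what happens for $L_1$. Naor, Peres, Schramm and Sheffield \cite{NPSS} greatly enlarged the class of domains to which his theorem applies. Mendel and Naor \cite{MN} adapted it to nonlinear targets which carry a suitable barycentre. The question about $L_1$ was answered positively only in 2026, by Naor \cite{Naor}, and the preprint \cite{OAI} shows that $\ell_1$ has metric Markov cotype $2$.

These results give an extension theorem for families of probability densities under the total variation distance. One extends into $L_1$, takes the positive part and normalises. In this paper we ask for the same theorem in noncommutative probability. The values are now density matrices, or normal states of a von Neumann algebra, and the extension must consist of states too. We know of no earlier treatment of this form of Ball's problem.

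Positivity is a real constraint here. The extension property does not pass from a Banach space to its closed convex subsets, since it fails for a subspace of $\ell_1$ \cite[Theorem~1.17]{MN}. Nor can one take positive parts. Kato \cite{Kato} and Davies \cite{Dav} showed that $A\mapsto|A|$ is not Lipschitz, in the operator norm and the trace norm respectively. For $n\times n$ matrices one may instead compare the trace norm with the Schatten norm of exponent $1+1/\log n$, which is uniformly convex \cite{BCL}. Then \cite[Corollary~1.12]{MN} gives an extension by states with a loss of order $\sqrt{\log n}$.

We describe our results first for matrices. Let $\cH_n$ be the space of self adjoint $n\times n$ matrices with the trace norm, and let $\cD_n\subseteq\cH_n$ be the set of density matrices. If $Z$ is a subset of a Hilbert space $H$, then every Lipschitz map $f:Z\to\cD_n$ has an extension $F:H\to\cD_n$ with
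\begin{equation}\label{IntroExt}
 \Lip(F)\le C\,\Lip(f),
\end{equation}
where $C$ is an absolute constant. On the other hand, the least Lipschitz constant $\rho_n$ of a retraction of $\cH_n$ onto $\cD_n$ satisfies
\begin{equation}\label{IntroRet}
 \rho_n=\frac1\pi\log\log n+O(1).
\end{equation}
So no substitute for the positive part is Lipschitz uniformly in $n$. In particular, (\ref{IntroExt}) does not follow by retraction from any extension theorem for the ambient Banach space. The general forms of these statements are Theorems~\ref{MainStates} and~\ref{Retract} and Corollary~\ref{RetractVN}.

The proof of (\ref{IntroExt}) rests on a new barycentre. Given a probability measure $\mu$ on positive matrices, we minimise
\begin{equation}\label{IntroCost}
 \int\left\|\begin{pmatrix}s&y-x\\ y^*-x&0\end{pmatrix}\right\|_1d\mu(x)-\frac12\tr s
\end{equation}
over all pairs with $s\ge0$ and $\re y+9s\ge0$. The barycentre is $\re y+9s$, which is positive by construction. The point is that the minimum is quadratically nondegenerate, uniformly in the dimension. The differential of the trace norm at an invertible self adjoint $z$ is the one form $X\mapsto\tr(X\operatorname{sgn}z)$. A perturbation which nearly preserves the minimum must nearly commute with the symmetries $\operatorname{sgn}z$, and this is a linear equation in the increments of $y$ and $s$. We solve it using the first order conditions at the minimum. The zero in the corner of (\ref{IntroCost}) allows us to solve for the increment of $s$. The term $9s$ makes the effect of the positivity constraint on $y$ small.

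Several ingredients have earlier sources. For scalars, (\ref{IntroCost}) is a joint estimator of location and scale of the kind studied by Huber \cite{Hub}. It can also be read as a geometric quantile in the sense of Chaudhuri \cite{Ch}. Our passage from a barycentre to metric Markov cotype, through a nonlinear form of Pisier's martingale inequality \cite{Pis}, follows the scheme of \cite{MN}. The upper bound in (\ref{IntroRet}) uses double operator integrals. An iterated logarithm of the same origin occurs in the estimates for $|A|$ of Kato \cite{Kato} and of Aleksandrov and Peller \cite{AP}. What is new in (\ref{IntroRet}) is that the lower bound holds for every retraction and is matched up to an additive constant.

Section~2 collects the background. In Section~3 we prove the extension theorem for positive functionals, and in Section~4 we deduce the theorem for normal states and give two applications. The nondegeneracy of the minimum is stated in Section~3 and its proof is postponed to Section~5. Retractions are treated in Section~6, with one double operator integral estimate left to the Appendix.

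\section{Markov chains and functionals}

Throughout, $C$ denotes an absolute constant which may change from line to line. Consider an integer $t\ge1$, a probability vector $(\pi_i)$ on a finite set, and a stochastic matrix $(a_{ij})$ with $\pi_ia_{ij}=\pi_ja_{ji}$. Let $(a^{(l)}_{ij})$ be its $l$-th power. For points $x_i$ of a metric space $(X,d)$ put
$$ e_l=\sum_{i,j}\pi_ia^{(l)}_{ij}\,d(x_i,x_j)^2,\qquad l\ge0. $$
The space $X$ has {\it Markov type $2$} with constant $M\ge1$ if $e_t\le M^2te_1$ for all such data. It has {\it metric Markov cotype $2$} with constant $N$ if for all such data there are points $q_i\in X$ with
\begin{equation}\label{Cotype}
 \sum_i\pi_i\,d(x_i,q_i)^2+t\sum_{i,j}\pi_ia_{ij}\,d(q_i,q_j)^2\le\frac{N^2}t\sum_{l=1}^te_l .
\end{equation}
Hilbert space has Markov type $2$ with $M=1$ \cite{Ball}. For $2\le p<\infty$, the space $L_p$ has it with $M\le C\sqrt p$ \cite{NPSS}. By the triangle inequality, $(X,d^{1/2})$ has it with $M=1$ for every metric space $(X,d)$.

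We use Ball's theorem in the following form. It is the case $p=2$, $\Gamma=1$ of \cite[Theorem~1.11]{MN}, where the barycentre required in that theorem is the ordinary mean.

\begin{theorem}[\cite{Ball,MN}]\label{BallThm}
Let $X$ have Markov type $2$ with constant $M$. Let $K$ be a convex subset of a normed space, and suppose that $K$ has metric Markov cotype $2$ with constant $N$. If $Z\subseteq X$ and $f:Z\to K$ is Lipschitz, then for every finite $X_0\subseteq X$ there is a map $F:X_0\to K$ which agrees with $f$ on $X_0\cap Z$ and satisfies $\Lip(F)\le CMN\Lip(f)$.
\end{theorem}

Let $\aN$ be a von Neumann algebra. For $\omega\in\aN_*$ and $a,b\in\aN$ we put
$$ (a\omega b)(h)=\omega(bha),\qquad \omega^*(h)=\overline{\omega(h^*)}, $$
and we write $\omega=\re\omega+i\im\omega$ with self adjoint $\re\omega$ and $\im\omega$. When $\aN$ is a matrix algebra and functionals are identified with their densities, these are the usual matrix operations and $\|\omega\|$ is the trace norm. If $\omega\ge0$ and $0\le Q\le1$, the Cauchy--Schwarz inequality and $Q^2\le Q$ give
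\begin{equation}\label{CS}
 \|Q\omega\|^2=\|\omega Q\|^2\le\omega(Q)\,\|\omega\|,\qquad \|Q\omega Q\|\le\omega(Q).
\end{equation}
A $2\times2$ matrix $z=(z_{ij})$ over $\aN_*$ acts on $M_2(\aN)$ by $z(u)=\sum_{i,j} z_{ij}(u_{ji})$. With this convention, products and adjoints obey the usual rules for matrices. Testing against $\left(\begin{smallmatrix}0&g\\g^*&0\end{smallmatrix}\right)$ with $\|g\|\le1$ shows that
\begin{equation}\label{Corner}
 2\|z_{12}\|\le\|z\|\qquad\text{if } z=z^*.
\end{equation}

The following lemma passes from positive functionals to states.

\begin{lemma}\label{Normalise}
Fix a normal state $\sigma$. For positive $\omega\in\aN_*$, let $\nu(\omega)=\omega+(1-\omega(1))\sigma$ if $\omega(1)\le1$, and $\nu(\omega)=\omega/\omega(1)$ if $\omega(1)\ge1$. Then $\nu$ is a retraction onto the normal states, and
$$ \|\nu(\omega)-\nu(\omega')\|\le\|\omega-\omega'\|+|\omega(1)-\omega'(1)|. $$
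\end{lemma}

\begin{proof}
Put $t=\omega(1)$ and $t'=\omega'(1)$. The estimate is clear if $t,t'\le1$. If $t,t'\ge1$, it follows from
$$ \frac\omega t-\frac{\omega'}{t'}=\frac{\omega-\omega'}t+\frac{t'-t}t\,\frac{\omega'}{t'} . $$
In the remaining case, cut the segment from $\omega$ to $\omega'$ at its point of mass $1$ and add the two estimates.
\end{proof}

\section{Extension theorem, positive functionals.}

In this Section and in Section~5, $\aA$ is a unital $C^*$-algebra and $\aN=\aA^{**}$, so that $\aN_*=\aA^*$. We write $\aA^*_{sa}$ for the self adjoint functionals and $\aA^*_+$ for the positive ones.

\begin{theorem}\label{MainCone}
The cone $\aA^*_+$ has metric Markov cotype $2$ with an absolute constant. If $X$ has Markov type $2$ with constant $M$ and $Z\subseteq X$, then every Lipschitz map $f:Z\to\aA^*_+$ has an extension $F:X\to\aA^*_+$ with $\Lip(F)\le CM\Lip(f)$.
\end{theorem}

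We begin by constructing the barycentre.

\begin{definition}
For $\zeta=(y,s)\in\aA^*\times\aA^*_{sa}$ and $x\in\aA^*_+$, put
$$ p(\zeta)=\re y+9s,\qquad z_x(\zeta)=\begin{pmatrix}s&y-x\\y^*-x&0\end{pmatrix},\qquad c(x,\zeta)=\|z_x(\zeta)\|-\frac12s(1). $$
Let $\cK$ be the cone of all $\zeta$ with $s\ge0$ and $p(\zeta)\ge0$. For a finitely supported probability measure $\mu$ on $\aA^*_+$, put
$$ \cE(\mu,\zeta)=\int c(x,\zeta)\,d\mu(x),\qquad D(\mu)=\inf_{\zeta\in\cK}\cE(\mu,\zeta). $$
\end{definition}

Note that $y$ is not required to be self adjoint. For $\zeta\in\cK$ we have $s(1)=\|s\|\le\|z_x(\zeta)\|$. Together with (\ref{Corner}), this gives
\begin{equation}\label{Coercive}
 c(x,\zeta)\ge\tfrac12\|z_x(\zeta)\|\ge\max\left\{\tfrac12\|s\|,\ \|y-x\|\right\}.
\end{equation}
The triangle inequality, and the choice $\zeta=(x_0,0)$ with $x_0\in\aA^*_+$, give
\begin{equation}\label{Upper}
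 |c(x,\zeta)-c(x',\zeta)|\le2\|x-x'\|,\qquad D(\mu)\le2\int\|x-x_0\|\,d\mu(x).
\end{equation}

The cone $\cK$ is weak$^*$ closed. The function $\cE(\mu,\cdot)$ is weak$^*$ lower semicontinuous, because $\|z_x(\zeta)\|$ is the norm of $M_2(\aA)^*$ and $1\in\aA$. By (\ref{Coercive}) its sublevel sets in $\cK$ are bounded. Hence the infimum is attained. We fix a minimiser $\zeta_\mu$ and define
$$ \beta(\mu)=p(\zeta_\mu)\in\aA^*_+ . $$
By (\ref{Coercive}) we have $\|p(\zeta)-x\|\le19\,c(x,\zeta)$ on $\cK$. So (\ref{Upper}) yields
\begin{equation}\label{Close}
 \|\beta(\mu)-x_0\|\le39\int\|x-x_0\|\,d\mu(x),\qquad x_0\in\aA^*_+ .
\end{equation}
In particular $\beta(\delta_x)=x$. The essential property of $\beta$ is the following variance inequality, which is proved in Section~5.

\begin{theorem}\label{Variance}
For every finitely supported probability measure $\mu$ on $\aA^*_+$ and every $\zeta'\in\cK$,
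$$ \|p(\zeta')-\beta(\mu)\|^2\le10^6\,\cE(\mu,\zeta')\left(\cE(\mu,\zeta')-D(\mu)\right). $$
\end{theorem}

It implies that conditional barycentres have square summable increments.

\begin{lemma}\label{Martingale}
Let $\mathcal F_0\subseteq\dots\subseteq\mathcal F_t$ be a filtration of a finite probability space. Let $\xi$ and $\xi_0$ be random elements of $\aA^*_+$, with $\xi_0$ measurable for $\mathcal F_0$. If $\mu_k$ is the conditional law of $\xi$ given $\mathcal F_k$, then
$$ \sum_{k=1}^t\Ex\|\beta(\mu_k)-\beta(\mu_{k-1})\|^2\le10^8\,\Ex\|\xi-\xi_0\|^2 . $$
\end{lemma}

\begin{proof}
Put $m_k=\Ex(\|\xi-\xi_0\|\mid\mathcal F_k)$ and $m^*_k=\max_{j\le k}m_j$. Put also
$$ D_k=D(\mu_k),\qquad E_k=\cE(\mu_k,\zeta_{\mu_{k-1}}),\qquad \Delta_k=E_k-D_k . $$
Then $0\le\Delta_k\le E_k$. By Theorem~\ref{Variance}, the sum to be estimated is at most $10^6\,\Ex\sum_kE_k\Delta_k$.

From (\ref{Upper}) we get $0\le D_k\le2m_k$ and
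$$ E_k\le D_{k-1}+2m_{k-1}+2m_k\le6m^*_{k-1}+2(m^*_k-m^*_{k-1})\le6m^*_t . $$
Consequently
\begin{equation}\label{Split}
 \sum_kE_k\Delta_k\le6\sum_km^*_{k-1}\Delta_k+12(m^*_t)^2 .
\end{equation}
Since $\cE$ is linear in the measure, $\Ex(E_k\mid\mathcal F_{k-1})=D_{k-1}$. The sum on the right of (\ref{Split}) therefore has the same expectation as
\begin{align*}
 \sum_{k=1}^tm^*_{k-1}(D_{k-1}-D_k)&=m^*_0D_0+\sum_{k=1}^{t-1}(m^*_k-m^*_{k-1})D_k-m^*_{t-1}D_t\\
 &\le2(m^*_t)^2 .
\end{align*}
Doob's inequality now gives $\Ex\sum_kE_k\Delta_k\le24\,\Ex(m^*_t)^2\le96\,\Ex\|\xi-\xi_0\|^2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{MainCone}]
Take data as in Section~2, with $x_i\in\aA^*_+$. Define
$$ p_i^{(l)}=\beta\Big(\sum_ja^{(l)}_{ij}\delta_{x_j}\Big),\qquad q_i=\frac1t\sum_{l=1}^tp_i^{(l)}\in\aA^*_+ . $$
Then $p_i^{(0)}=x_i$, and (\ref{Close}) gives
\begin{equation}\label{CloseChain}
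 \sum_i\pi_i\|p_i^{(l)}-x_i\|^2\le39^2e_l .
\end{equation}
By convexity, the first sum in (\ref{Cotype}) is at most $39^2t^{-1}\sum_{l=1}^te_l$.

Let $i_0,\dots,i_t$ be the stationary Markov chain with initial law $\pi$ and transition matrix $(a_{ij})$. Apply Lemma~\ref{Martingale} to its natural filtration, with $\xi=x_{i_t}$ and $\xi_0=x_{i_0}$. Here $\beta(\mu_k)=p^{(t-k)}_{i_k}$, so
\begin{equation}\label{ChainSum}
 \sum_{l=1}^t\sum_{i,j}\pi_ia_{ij}\|p_i^{(l)}-p_j^{(l-1)}\|^2\le10^8e_t .
\end{equation}
We have
$$ q_i-q_j=\frac1t\sum_{l=1}^t\big(p_i^{(l)}-p_j^{(l-1)}\big)+\frac1t\big(x_j-p_j^{(t)}\big), $$
and hence
$$ t\|q_i-q_j\|^2\le2\sum_{l=1}^t\|p_i^{(l)}-p_j^{(l-1)}\|^2+2\|x_j-p_j^{(t)}\|^2 . $$
By (\ref{CloseChain}) and (\ref{ChainSum}), the second term in (\ref{Cotype}) is at most $Ce_t$. The triangle inequality along the chain gives $e_t\le2e_l+2e_{t-l}$. Averaging over $l$ gives $e_t\le4t^{-1}\sum_{l=1}^te_l$. This proves (\ref{Cotype}).

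For the second assertion fix $x_*\in Z$. For each finite $X_0\subseteq X$ containing $x_*$, take the map provided by Theorem~\ref{BallThm} and give it the value $f(x_*)$ outside $X_0$. At each point of $X$ these maps are bounded independently of $X_0$. By the Banach--Alaoglu and Tychonoff theorems, they have a pointwise weak$^*$ cluster point $F$ as $X_0$ increases. It extends $f$. Since $\aA^*_+$ is weak$^*$ closed and the norm is weak$^*$ lower semicontinuous, $F$ has the required properties.
\end{proof}

\section{Extension theorem, normal states.}

Let $\aM$ be an arbitrary von Neumann algebra. Let $\St(\aM)$ be its set of normal states, with the metric given by the norm of $\aM_*$. Our main result is the following.

\begin{theorem}\label{MainStates}
Let $X$ be a metric space of Markov type $2$ with constant $M$, and let $Z\subseteq X$. Every Lipschitz map $f:Z\to\St(\aM)$ has an extension $F:X\to\St(\aM)$ with
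$$ \Lip(F)\le CM\Lip(f), $$
where $C$ is an absolute constant.
\end{theorem}

\begin{proof}
Theorem~\ref{MainCone} with $\aA=\aM$ gives an extension $F_0:X\to\aM^*_+$. Let $\Pi:\aM^*\to\aM_*$ send a functional to its normal part. This is a positive contractive projection \cite[Section~III.2]{Tak}. By Lemma~\ref{Normalise}, the map $F=\nu\circ\Pi\circ F_0$ extends $f$, takes values in $\St(\aM)$, and satisfies $\Lip(F)\le2\Lip(F_0)$.
\end{proof}

Taking $X$ to be a Hilbert space gives (\ref{IntroExt}). The other examples in Section~2 give extension from subsets of $L_p$ for $2\le p<\infty$, and extension of $\frac12$-H\"older maps from subsets of any metric space.

We give two applications. The first says that positivity can be restored in a Lipschitz way along any family whose parameter space has Markov type $2$. By Section~6, in general no single Lipschitz map does this for all families at once.

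\begin{corollary}
Let $X$ have Markov type $2$ with constant $M$, and let $f:X\to\aM_*$ be $1$-Lipschitz. Put $h(x)=\operatorname{dist}(f(x),\St(\aM))$. There is a map $F:X\to\St(\aM)$ with $\Lip(F)\le CM$ and $\|F(x)-f(x)\|\le CMh(x)$ for all $x\in X$.
\end{corollary}

\begin{proof}
Let $Z\subseteq X$ be maximal subject to $2d(z,z')\ge h(z)+h(z')$ for distinct $z,z'\in Z$. For $z\in Z$, choose a normal state $f_0(z)$ within $2h(z)$ of $f(z)$. Then $f_0$ is $5$-Lipschitz. Let $F$ be the extension of $f_0$ given by Theorem~\ref{MainStates}. The required estimate is clear on $Z$.

Let $x\notin Z$. By maximality, and because $h$ is $1$-Lipschitz, some $z\in Z$ satisfies
$$ 2d(x,z)<h(x)+h(z)\le2h(x)+d(x,z). $$
Thus $d(x,z)\le2h(x)$ and $h(z)\le3h(x)$. Comparing $F(x)$ and $f(x)$ with $F(z)$ and $f(z)$ gives $\|F(x)-f(x)\|\le(2\Lip(F)+8)h(x)$.
\end{proof}

The second application is a smoothing theorem. It covers, for example, the automorphisms generated by any number of commuting Hamiltonians, and the constants do not depend on that number.

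\begin{corollary}
There is an absolute constant $\epsilon_0>0$ with the following property. Let $\alpha$ be an action of the additive group of a real Hilbert space $H$ by automorphisms of $\aM$. Suppose that $\varphi\in\St(\aM)$ satisfies $\|\varphi\circ\alpha_v-\varphi\|\le\epsilon\le\epsilon_0$ whenever $|v|\le1$. Then there is $\omega\in\St(\aM)$ with
$$ \|\omega-\varphi\|\le C\epsilon,\qquad \|\omega\circ\alpha_v-\omega\|\le C\epsilon|v|,\quad v\in H . $$
\end{corollary}

\begin{proof}
The map $f(w)=\varphi\circ\alpha_w$ satisfies $\|f(w)-f(w')\|\le\epsilon\lceil|w-w'|\rceil$. It is therefore $2\epsilon$-Lipschitz on a maximal $1$-separated subset of $H$. Extending from this subset gives a $C\epsilon$-Lipschitz map $F:H\to\St(\aM)$ with $\sup_w\|F(w)-f(w)\|\le C\epsilon$.

Let $\omega_0\in\aM^*_+$ be the weak$^*$ average of $F(w)\circ\alpha_{-w}$ with respect to an invariant mean on the abelian group $H$. Then $\omega_0\circ\alpha_v$ is the average of $F(w+v)\circ\alpha_{-w}$. So $\omega_0$ satisfies both estimates. The same is true of $\Pi\omega_0$, since $\Pi$ is contractive and commutes with automorphisms. If $\epsilon_0$ is small then $(\Pi\omega_0)(1)\ge1-C\epsilon\ge\frac12$, and we take $\omega=\Pi\omega_0/(\Pi\omega_0)(1)$.
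\end{proof}

\section{The variance inequality.}

This Section contains the proof of Theorem~\ref{Variance}. By a symmetry we mean a self adjoint unitary.

\subsection{Almost norming symmetries.}

The first lemma is close in spirit to Haagerup's theorem that duals of $C^*$-algebras are complex uniformly convex (see \cite{DGT}).

\begin{lemma}\label{Commutator}
If $z$ is a self adjoint normal functional on a von Neumann algebra and $u$ is a symmetry in that algebra, then
$$ \|uz-zu\|^2\le8\|z\|\left(\|z\|-z(u)\right). $$
\end{lemma}

\begin{proof}
Let $h$ be a self adjoint contraction and put $k=\frac i2(hu-uh)$. Then $k$ is a self adjoint contraction which anticommutes with $u$. Hence, for every real $\theta$,
$$ (u\cos\theta+k\sin\theta)^2=\cos^2\theta+k^2\sin^2\theta\le1 . $$
It follows that $z(u)^2+z(k)^2\le\|z\|^2$. The functional $i(uz-zu)$ is self adjoint, and its value at $h$ is $2z(k)$. Taking the supremum over $h$ gives $\|uz-zu\|^2\le4(\|z\|^2-z(u)^2)$, which implies the lemma.
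\end{proof}

\subsection{First order conditions.}

Fix $\mu$ and write $\zeta=\zeta_\mu=(y,s)$. For the rest of this Section, $x$ ranges over the support of $\mu$ and $\Ex$ denotes integration in $x$ against $\mu$. To a contraction $g\in\aN$ we associate its Halmos dilation
\begin{equation}\label{Halmos}
 u=\begin{pmatrix}b&g\\g^*&-\tilde b\end{pmatrix},\qquad b=(1-gg^*)^{1/2},\quad\tilde b=(1-g^*g)^{1/2}.
\end{equation}
This is a symmetry, because $bg=g\tilde b$.

\begin{lemma}\label{Dual}
There are contractions $g_x\in\aN$ and positive elements $Q_1,Q_2\in\aN$ with the following properties. If $u_x,b_x,\tilde b_x$ are given by~(\ref{Halmos}), then
\begin{equation}\label{Moments}
 \Ex b_x=\tfrac12(1+Q_1+Q_2),\qquad \Ex g_x=\tfrac1{36}Q_1 .
\end{equation}
Moreover, for every $\zeta'=(y',s')\in\cK$, with $z'_x=z_x(\zeta')$ and $p'=p(\zeta')$,
\begin{equation}\label{Gap}
 \cE(\mu,\zeta')-D(\mu)=\Ex\big(\|z'_x\|-z'_x(u_x)\big)+\tfrac1{18}\,p'(Q_1)+\tfrac12\,s'(Q_2).
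\end{equation}
\end{lemma}

\begin{proof}
The function $\cE(\mu,\cdot)$ is convex and norm continuous on the real Banach space $\aA^*\times\aA^*_{sa}$, and $\zeta$ minimises it on the convex set $\cK$. So it has a subgradient at $\zeta$ which is nonnegative on $\cK-\zeta$. The dual of the space of self adjoint normal functionals on $M_2(\aN)$ is the self adjoint part of $M_2(\aN)$. By the sum and chain rules for subdifferentials of continuous convex functions, there are therefore self adjoint contractions $v_x\in M_2(\aN)$ such that
\begin{equation}\label{Subgradient}
 \Ex\,z'_x(v_x)-\tfrac12s'(1)\ge D(\mu),\qquad\zeta'\in\cK .
\end{equation}

Let $(h_x,g_x)$ be the first row of $v_x$. From $v_x^2\le1$ we get $h_x^2\le1-g_xg_x^*$. The square root is operator monotone, so $h_x\le|h_x|\le b_x$. Since the lower right entry of $z'_x$ is zero,
$$ z'_x(u_x)-z'_x(v_x)=s'(b_x-h_x)\ge0,\qquad\zeta'\in\cK . $$
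By (\ref{Subgradient}), the affine function
\begin{align}
 \Lambda(\zeta')&=\Ex\,z'_x(u_x)-\tfrac12s'(1)\notag\\
 &=s'\big(\Ex b_x-\tfrac12\big)+2\re\big(y'(\Ex g_x^*)\big)+\Lambda(0)\label{Affine}
\end{align}
is at least $D(\mu)$ on $\cK$. Also $\Lambda\le\cE(\mu,\cdot)$, so $\Lambda(\zeta)=D(\mu)$. Thus $D(\mu)$ is the minimum of $\Lambda$ on $\cK$. As $\cK$ is a cone, the linear part of $\Lambda$ is nonnegative on $\cK$, and $\Lambda(0)=D(\mu)$.

In the coordinates $(p',s',\im y')$, the cone $\cK$ is $\aA^*_+\times\aA^*_+\times\aA^*_{sa}$. So there are positive $Q_1,Q_2\in\aN$ such that, for all $\zeta'$,
$$ \Lambda(\zeta')=D(\mu)+\tfrac1{18}\,p'(Q_1)+\tfrac12\,s'(Q_2). $$
This gives (\ref{Gap}). Substituting $p'=\re y'+9s'$ and comparing coefficients with (\ref{Affine}) gives (\ref{Moments}).
\end{proof}

\subsection{The proof of Theorem~\ref{Variance}.}

\begin{proof}[Proof of Theorem~\ref{Variance}]
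We keep the notation of Lemma~\ref{Dual}, and put $p=p(\zeta)$, $Y=y'-y$, $S=s'-s$ and
$$ E=\cE(\mu,\zeta'),\qquad\Delta=E-D(\mu),\qquad\epsilon=(E\Delta)^{1/2}. $$
Note that $0\le\Delta\le\epsilon$. Since $b_x\le1$, (\ref{Moments}) shows that $Q_1+Q_2\le1$.

Every term on the right of (\ref{Gap}) is nonnegative, and all of them vanish when $\zeta'=\zeta$. Hence Lemma~\ref{Commutator} and (\ref{CS}) give
\begin{equation}\label{Slack}
 u_xz_x(\zeta)=z_x(\zeta)u_x,\qquad Q_1pQ_1=0,\qquad sQ_2=0 .
\end{equation}
The commutator of $u_x$ with $z'_x$ therefore equals its commutator with
$$ z'_x-z_x(\zeta)=\begin{pmatrix}S&Y\\Y^*&0\end{pmatrix}. $$
The upper right entry of this commutator is
\begin{equation}\label{Key}
 R_x=b_xY+Y\tilde b_x-Sg_x .
\end{equation}
By (\ref{Corner}), Lemma~\ref{Commutator} and (\ref{Coercive}),
$$ \|R_x\|^2\le\tfrac14\|u_xz'_x-z'_xu_x\|^2\le4\,c(x,\zeta')\big(\|z'_x\|-z'_x(u_x)\big). $$
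The Cauchy--Schwarz inequality and (\ref{Gap}) then give $\Ex\|R_x\|\le2\epsilon$. We now use (\ref{Key}) twice.

{\it The estimate for $Y$.} Put $B=\Ex b_x\ge\frac12$ and $\tilde B=\Ex\tilde b_x\ge0$. Averaging (\ref{Key}) gives
$$ BY+Y\tilde B=\tfrac1{36}SQ_1+\Ex R_x . $$
On the other hand,
$$ Y=\int_0^\infty e^{-rB}(BY+Y\tilde B)e^{-r\tilde B}\,dr, $$
where $\|e^{-rB}\|\le e^{-r/2}$ and $\|e^{-r\tilde B}\|\le1$. Consequently
\begin{equation}\label{Yest}
 \|Y\|\le\tfrac1{18}\|S\|+4\epsilon .
\end{equation}

{\it The estimate for $S$.} The contraction $k_x=g_x^*(1+b_x)^{-1}$ satisfies $g_xk_x=1-b_x$. Multiplying (\ref{Key}) on the right by $k_x$ gives
$$ S(1-b_x)=(b_xY+Y\tilde b_x-R_x)k_x . $$
We average and use $1-B=\frac12(1-Q_1-Q_2)$ to get
$$ \|S(1-Q_1-Q_2)\|\le4\|Y\|+4\epsilon . $$
The parts of $S$ which this does not control are controlled by the last two terms of (\ref{Gap}). First, $s'(Q_2)\le2\Delta$, and $\|s'\|\le2E$ by (\ref{Coercive}). So (\ref{Slack}) and (\ref{CS}) give $\|SQ_2\|=\|s'Q_2\|\le2\epsilon$. As $S$ is self adjoint, we obtain
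$$ \|(1-Q_1)S\|=\|S(1-Q_1)\|\le4\|Y\|+6\epsilon . $$
Second, $9S=p'-p-\re Y$ and $p'(Q_1)\le18\Delta$. So (\ref{Slack}) and (\ref{CS}) give
$$ \|Q_1SQ_1\|\le\tfrac19\left(18\Delta+\|Y\|\right)\le\|Y\|+2\epsilon . $$
Since $S=Q_1SQ_1+Q_1S(1-Q_1)+(1-Q_1)S$, it follows that
\begin{equation}\label{Sest}
 \|S\|\le9\|Y\|+14\epsilon .
\end{equation}

Inserting (\ref{Yest}) into (\ref{Sest}) gives $\|S\|\le\frac12\|S\|+50\epsilon$. Thus $\|S\|\le100\epsilon$, and then $\|Y\|\le10\epsilon$. Finally,
$$ \|p'-p\|\le\|Y\|+9\|S\|\le1000\,\epsilon , $$
which is the assertion of the theorem.
\end{proof}

\section{Retractions onto state spaces.}

Recall that $\rho_n$ is the infimum of $\Lip(r)$ over all maps $r:\cH_n\to\cD_n$ which fix $\cD_n$ pointwise. Distances are measured in the trace norm $\|\cdot\|_1$. The two results of this Section are as follows.

\begin{theorem}\label{Retract}
For all $n\ge3$ we have $\left|\rho_n-\frac1\pi\log\log n\right|\le C$.
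\end{theorem}

\begin{corollary}\label{RetractVN}
The set $\St(\aM)$ is a Lipschitz retract of the self adjoint part of $\aM_*$ if and only if $\aM$ is a finite direct sum of algebras $L_\infty(\Omega_k)\otimes M_k$ with $k<\infty$.
\end{corollary}

\subsection{The lower bound.}

We test an arbitrary retraction on a matrix whose positive eigenvalues have such large multiplicities that the retraction can hardly move them.

\begin{proof}[Proof of Theorem~\ref{Retract}, lower bound]
Let $r$ be a $\rho$-Lipschitz retraction. Since $\cD_n$ is convex and unitarily invariant, the Haar average of the maps $A\mapsto U^*r(UAU^*)U$ is again a $\rho$-Lipschitz retraction. So we may assume that $r$ commutes with unitary conjugation. This has two consequences. First, $r(A)$ commutes with every unitary that commutes with $A$, and so it is a function of $A$. Second, differentiating along $e^{tT}Ae^{-tT}$ at $t=0$ gives
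\begin{equation}\label{CommEst}
 \|[T,r(A)]\|_1\le\rho\,\|[T,A]\|_1\qquad\text{if } T^*=-T .
\end{equation}

We may assume that $J=\lfloor\frac13\log n\rfloor\ge2$. For $1\le k\le J$ put $n_k=\lceil Je^k\rceil$ and $\lambda_k=\eta e^{-k}$, with $\eta$ chosen so that $\sum_kn_k\lambda_k=1$. Then
$$ J+\sum_kn_k\le4Je^J\le e^{3J}\le n . $$
Hence there is $A\in\cH_n$ whose nonzero eigenvalues are the $\lambda_k$, with multiplicity $n_k$, and the $-\lambda_k$, with multiplicity one. Write $r(A)=f(A)$, where
$$ f(\lambda_k)=(1+\theta_k)\lambda_k,\qquad f(-\lambda_j)=\gamma_j\lambda_j . $$
Positivity of $r(A)$ gives $\gamma_j\ge0$. Since $A_+\in\cD_n$, we have $\|r(A)-A_+\|_1\le\rho\|A_-\|_1\le\rho\eta$. As $n_k\lambda_k\ge J\eta$, this implies
\begin{equation}\label{Pinned}
 \sum_k|\theta_k|\le\rho/J .
\end{equation}

Choose unit eigenvectors $v_k^\pm$ for the eigenvalues $\pm\lambda_k$. Let $T$ be the skew adjoint matrix
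$$ T=\frac1J\sum_{j,k}\frac{v_j^-(v_k^+)^*-v_k^+(v_j^-)^*}{\lambda_j+\lambda_k}. $$
Both commutators in (\ref{CommEst}) consist of a $J\times J$ off diagonal block and its adjoint. For $[T,A]$, all entries of the block are $1/J$, so its trace norm is $1$. For $[T,r(A)]$, the entries are $\ell_{jk}/J$, where
$$ \ell_{jk}=\frac{f(\lambda_k)-f(-\lambda_j)}{\lambda_k+\lambda_j}=1-(1+\gamma_j)m_{jk}+\theta_k(1-m_{jk}),\qquad m_{jk}=\frac1{1+e^{j-k}} . $$
Thus $\|(\ell_{jk}/J)\|_1\le\rho$. The trace norm is at most the sum of the moduli of the entries. So by (\ref{Pinned}), the matrix $(\theta_k(1-m_{jk})/J)$ has trace norm at most $\rho/J$. Dividing the $j$-th row of a matrix by $1+\gamma_j\ge1$ does not increase its trace norm. We conclude that
$$ \|(m_{jk}/J)\|_1\le1+\rho+\rho/J . $$

By Hilbert's inequality, the matrix with entries $1/(k-j)$ off the diagonal and zero on it has operator norm at most $\pi$. Pairing with this matrix gives
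$$ \pi\|(m_{jk}/J)\|_1\ge\frac1J\sum_{j\ne k}\frac{m_{jk}}{k-j}=\sum_{l=1}^{J-1}\Big(1-\frac lJ\Big)\frac{\tanh(l/2)}l\ge\log J-C . $$
Hence $(1+1/J)\rho\ge\frac1\pi\log J-C$, and therefore $\rho\ge\frac1\pi\log\log n-C$.
\end{proof}

\subsection{The upper bound.}

We round off the positive part at a scale which depends on the matrix. Put
\begin{equation}\label{Psi}
 \psi(x)=\tfrac14(1+x)^2\quad\text{for }|x|\le1,\qquad \psi(x)=x_+\quad\text{for }|x|\ge1 .
\end{equation}
Let $\psi_\delta(x)=\delta\psi(x/\delta)$ for $\delta>0$, and $\psi_0(x)=x_+$.

\begin{proof}[Proof of Theorem~\ref{Retract}, upper bound]
Define
$$ \delta(A)=\frac1n\tr A_-,\qquad P(A)=\psi_{\delta(A)}(A). $$
Then $P$ is a retraction of $\cH_n$ onto the positive cone. Since $\tr A_-=\max_{0\le Q\le1}\tr(-QA)$, the function $\delta$ is $\frac1n$-Lipschitz.

Let $A,B\in\cH_n$ with $\delta(A)\le\delta(B)$, and write $\delta=\delta(B)$. If $\delta=0$, then $P$ fixes both matrices, so suppose that $\delta>0$. We have $0\le\psi(x)-x\psi'(x)\le\frac14$ for all $x$. Hence $|\psi_\delta-\psi_{\delta'}|\le\frac14|\delta-\delta'|$ everywhere, and
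\begin{equation}\label{ScaleChange}
 \|\psi_\delta(A)-P(A)\|_1\le\tfrac14\|A-B\|_1 .
\end{equation}
Both $A/\delta$ and $B/\delta$ have spectrum in $[-n,\infty)$. Lemma~\ref{DOI} of the Appendix and (\ref{ScaleChange}) therefore give $\Lip(P)\le\frac1\pi\log\log n+C$.

The trace of $P$ behaves better. The one form $X\mapsto\tr(X\psi_\delta'(A))$ is the differential of $\tr\psi_\delta(A)$, and it has norm at most $1$. Integrating it along the segment from $A$ to $B$ and using (\ref{ScaleChange}), we find that $\Lip(\tr P)\le\frac54$. By Lemma~\ref{Normalise}, $\nu\circ P$ is a retraction onto $\cD_n$ with Lipschitz constant at most $\Lip(P)+\frac54$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{RetractVN}]
If $\aM$ has the stated form, the self adjoint part of $\aM_*$ is a finite $\ell_1$-sum of spaces $L_1(\Omega_k;\cH_k)$. The positive part is Lipschitz on each $\cH_k$, because it is the nearest point map onto the positive cone for the Hilbert--Schmidt norm. We apply it pointwise and then apply $\nu$.

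Otherwise, by the type decomposition, $\aM$ contains nonzero matrix units $(e_{ij})_{i,j\le n}$ for every $n$. Choose a normal state $\omega$ with $\omega(e_{11})=1$. Define normal unital positive maps $\Phi:\aM\to M_n$ and $\iota:M_n\to\aM$ by
$$ \Phi(a)=\big(\omega(e_{1i}ae_{j1})\big)_{i,j},\qquad \iota(h)=\sum_{i,j}h_{ij}e_{ij}+h_{11}\Big(1-\sum_ie_{ii}\Big). $$
Then $\Phi\circ\iota$ is the identity. The preadjoints $\Phi_*$ and $\iota_*$ are contractions which preserve states. If $r$ is a retraction onto $\St(\aM)$, then $\iota_*\circ r\circ\Phi_*$ is a retraction onto $\cD_n$. Hence $\Lip(r)\ge\rho_n$ for all $n$, and $r$ is not Lipschitz by Theorem~\ref{Retract}.
\end{proof}

\section{Appendix}

\subsection*{A double operator integral estimate}

Let $A=\sum\lambda E_\lambda$ and $B=\sum\mu F_\mu$ be the spectral decompositions of two self adjoint matrices. For a function $\phi$ of two variables, put
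$$ T_\phi(X)=\sum_{\lambda,\mu}\phi(\lambda,\mu)E_\lambda XF_\mu . $$
We use two standard facts about these double operator integrals (see \cite{BS} or \cite[Section~5]{CPS}), both of which are immediate for matrices. First, $\psi(A)-\psi(B)=T_\phi(A-B)$ when $\phi$ is the divided difference of $\psi$. Second, if $\phi(\lambda,\mu)=\int f_t(\lambda)g_t(\mu)\,dm(t)$ for a positive measure $m$, then the norm of $T_\phi$ with respect to the trace norm is at most $\int\|f_t\|_\infty\|g_t\|_\infty\,dm(t)$.

By the norm of $\phi$ on a product set $I\times I'$ we mean the norm of $T_{\phi\chi_{I\times I'}}$. Suppose that $I$ is an interval with endpoints $a<b$, that $|\phi|\le1$, and that $\phi$ is $L$-Lipschitz in $\lambda$. Writing
$$ \phi(\lambda,\mu)=\phi(a,\mu)+\int_a^b\chi_{(t,\infty)}(\lambda)\,\partial_1\phi(t,\mu)\,dt $$
shows that the norm of $\phi$ on $I\times I'$ is at most
\begin{equation}\label{Short}
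 1+L(b-a).
\end{equation}
The same holds with the variables exchanged.

\begin{lemma}\label{DOI}
Let $\psi$ be given by (\ref{Psi}) and let $n\ge3$. If $A$ and $B$ are self adjoint matrices with spectrum in $[-n,\infty)$, then
$$ \|\psi(A)-\psi(B)\|_1\le\Big(\frac1\pi\log\log n+C\Big)\|A-B\|_1 . $$
\end{lemma}

\begin{proof}
The divided difference $\phi(\lambda,\mu)=\int_0^1\psi'(t\lambda+(1-t)\mu)\,dt$ is symmetric, bounded by $1$, and $\frac14$-Lipschitz in each variable. Put $I_-=[-n,-1]$, $I_0=(-1,1)$ and $I_+=[1,\infty)$. By (\ref{Short}), $\phi$ has norm at most $\frac32$ on each of $I_0\times\Rl$ and $(\Rl\setminus I_0)\times I_0$. It equals $1$ on $I_+\times I_+$ and $0$ on $I_-\times I_-$.

There remain the blocks $I_+\times I_-$ and $I_-\times I_+$. They occupy disjoint rows and disjoint columns, so
$$ \|E(I_+)XF(I_-)\|_1+\|E(I_-)XF(I_+)\|_1\le\|X\|_1 . $$
Together they therefore contribute at most the larger of their two norms. By symmetry it suffices to estimate the norm of $\phi(\lambda,-\mu)=\lambda/(\lambda+\mu)$ for $\lambda\ge1$ and $1\le\mu\le n$.

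For $\lambda>n$ this function is $\frac1n$-Lipschitz in $\mu$, and its norm is at most $2$ by (\ref{Short}). For $\lambda,\mu\in[1,n]$ we use the formula
$$ \frac\lambda{\lambda+\mu}=\frac12+\frac12\tanh\Big(\frac12\log\frac\lambda\mu\Big)=\frac12+\int_0^\infty\frac{\sin(t\log\lambda-t\log\mu)}{\sinh\pi t}\,dt . $$
Writing the sine in terms of exponentials shows that it has norm at most $1$. The subtraction formula for the sine shows that it has norm at most $2t\log n$. The norm on $[1,n]^2$ is thus at most
$$ \frac12+\int_0^\infty\frac{\min\{1,\,2t\log n\}}{\sinh\pi t}\,dt\le\frac1\pi\log\log n+C, $$
where we have used $\sinh\pi t\ge\pi t$ for $t\le1$. Adding the contributions of the blocks proves the lemma.
\end{proof}

\end{document}
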